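\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Cohomology of Root Systems in All Degrees}
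\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knibbeler, Lombardo and Sanders attached a cochain complex to a root system in order to construct models of Automorphic Lie Algebras, and proved that its second symmetric cohomology group is zero. We compute the cohomology of this complex for every reduced root system, in every degree and with arbitrary coefficients, together with its cup product. For an irreducible system it consists of an exterior algebra, truncated at one more than the largest coefficient of the highest root, and an explicit number of further classes carried by spheres.

We also compute the cohomology of the symmetric and antisymmetric subcomplexes over the integers, torsion included. In particular, the symmetric cohomology vanishes in all even degrees precisely in the types $A_\ell$, $B_\ell$, $C_\ell$, $D_{2k}$ and $G_2$.

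\medskip\noindent
17B22 Root systems; 55U10 Simplicial sets and complexes; 55N91 Equivariant cohomology
\end{abstract}

\section{Introduction: root cohomology beyond degree two}
\label{sec:intro}

This paper determines the cohomology groups of a root system $\Phi$. The theory goes back to \cite{Kthesis} and was developed by Knibbeler, Lombardo and Sanders \cite{KLS}, with the following motivation. When an Automorphic Lie Algebra is written in a Cartan-Weyl basis, its structure constants are those of a simple Lie algebra multiplied by monomials in automorphic functions. By the Jacobi identity the exponents form a symmetric $2$-cocycle on $\Phi$, and a primitive of this cocycle gives a concrete model of the algebra. The main theorem of \cite{KLS} says that a primitive always exists:
\begin{equation}\label{eq:KLS}
H^2_+(\Phi,M)=0 .
\end{equation}
Symmetric $2$-cocycles have since been used to describe further families of these algebras \cite{KLV,K25}.

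The complex of \cite{KLS} exists in all degrees, has a cup product, and contains a symmetric and an antisymmetric subcomplex. Besides \eqref{eq:KLS}, it is shown there that $H^2_-(A_2,M)\neq0$. We know of no computation in degree three or higher. The next example indicates what to expect.

\begin{Example}\label{ex:intro}
Join two points of the root lattice $Q$ when they differ by a root, and fill in each complete subgraph with a simplex. We shall see that root cohomology is the cohomology of the resulting space modulo $Q$. For $A_2$ the space is the plane tiled by triangles, so the Betti numbers are $1,2,1$. For $A_3$ it is the tiling of $\mathbb{R}^3$ by tetrahedra and octahedra, with the octahedra left hollow. The quotient is a $3$-torus with one hole, and the Betti numbers are $1,3,3,0$.
\end{Example}

Thus root cohomology follows the cohomology of a torus up to some degree and then departs from it. The following numbers describe the departure.

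\begin{Definition}\label{def:numbers}
Let $\Phi$ be irreducible of rank $\ell$. Let $m$ be one more than the largest coefficient of the highest root in the basis of simple roots. Put $a_n=\binom{\ell}{n}$ for $n\le m$ and $a_n=0$ for $n>m$. Let $s_n$ be zero except as listed below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
\Phi & m & s_n\\\hline
A_\ell & 2 & \\
B_\ell\ (\ell\ge2) & 3 & s_3=\binom{\ell}{3}\\
C_\ell\ (\ell\ge3) & 3 & s_3=\binom{\ell-1}{3}\\
D_4 & 3 & s_3=2\\
D_\ell\ (\ell\ge5) & 3 & s_3=\binom{\ell-1}{3},\ s_{\ell-1}=1
\end{array}
\qquad\qquad
\begin{array}{l|c|l}
\Phi & m & s_n\\\hline
E_6 & 4 & s_4=20\\
E_7 & 5 & s_5=56\\
E_8 & 7 & s_7=134\\
F_4 & 5 & \\
G_2 & 4 &
\end{array}
\]
\end{Definition}

Our first main result, Theorem \ref{thm:main}, is that
\[
H^n(\Phi,M)\cong M^{a_n+s_n}
\]
for all $n$ and all abelian groups $M$. It also gives the cup product, and \eqref{eq:KLS} follows from its case $n=2$. The second, Theorem \ref{thm:pm}, gives $H^n_+(\Phi,M)$ and $H^n_-(\Phi,M)$ for all $n$ when $M$ has no elements of order two. This covers the groups of monomials $M=\Z^k$ for which the theory was designed. It is not a formal consequence of the first result, because over $\Z$ the complex is not the sum of its symmetric and antisymmetric parts. Indeed these parts have $2$-torsion in infinitely many degrees.

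Some of the spaces that we use have been studied for other reasons. Superdock \cite{Sup} showed that the space of Example \ref{ex:intro} is simply connected in type $A$. Harper \cite{Har} and Green \cite{Gre} computed the homology of subcomplexes of the hypersimplex and of the half cube, which are local pieces of it in types $A$ and $D$. Adamaszek and Adams \cite{AA} proved that the Vietoris-Rips complex of a cube at scale $2$, the local piece in type $B$, is a wedge of $3$-spheres. Gupta, Sarkar and Shukla \cite{GSS} proved the same for $\Z^\ell$ with its word metric, and our space in type $C$ is the part of their complex spanned by the even points. These results concern spaces before division by the lattice, and we do not rely on them. We do rely on the known Delaunay cells of root lattices \cite{CS,MP}.

The paper is arranged as follows. Section \ref{sec:cliques} recalls the definitions and translates them into topology. The homology of the resulting space is computed type by type in Section \ref{sec:types}, and Section \ref{sec:ring} deduces the cohomology ring. Section \ref{sec:reversal} analyses the reversal symmetry over the integers. It is needed only for Section \ref{sec:pm}, which contains the computation of $H^n_\pm$ and some examples. We close with the questions that remain.

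\section{Cohomology of root systems and cliques}
\label{sec:cliques}

Let $\Phi$ be a reduced crystallographic root system spanning a Euclidean space $V$ of dimension $\ell$. Write $\Phi_0=\Phi\cup\{0\}$, $Q=\Z\Phi$ and $Q^*=\Hom(Q,\Z)$, and let $W$ be the Weyl group. Homology has integer coefficients.

\subsection{Links}

An \emph{$n$-link} is a sequence $[r_1|\cdots|r_n]$ such that $r_i+\dots+r_j\in\Phi_0$ for all $i\le j$. This is the inductive definition of \cite{KLS} written out. The group $C_n(\Phi)$ is the free abelian group on the $n$-links, modulo the links with a zero entry, and $C_0(\Phi)=\Z$. The boundary is
\[
\partial[r_1|\cdots|r_n]=[r_2|\cdots|r_n]+\sum_{j=1}^{n-1}(-1)^j[r_1|\cdots|r_j+r_{j+1}|\cdots|r_n]+(-1)^n[r_1|\cdots|r_{n-1}].
\]
For an abelian group $M$, the complex $C^\bullet(\Phi,M)=\Hom(C_\bullet(\Phi),M)$ has differential $\dd$ and cohomology $H^\bullet(\Phi,M)$. If $M$ is a ring, the cup product is
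\[
(\omega^p\cup\omega^q)(r_1|\cdots|r_{p+q})=\omega^p(r_1|\cdots|r_p)\,\omega^q(r_{p+1}|\cdots|r_{p+q}).
\]
The reversal
\[
\tau[r_1|\cdots|r_n]=(-1)^{n(n+1)/2}[r_n|\cdots|r_1]
\]
is a chain map, and the involution $\hat\rho$ of \cite{KLS} is $\hat\rho\,\omega=-\omega\circ\tau$. The cochains with $\hat\rho\,\omega=\pm\omega$ form a subcomplex $C^\bullet_\pm(\Phi,M)$, with cocycles $Z^\bullet_\pm(\Phi,M)$ and cohomology $H^\bullet_\pm(\Phi,M)$. Every $1$-cochain lies in $C^1_+$, and $C^2_+$ consists of the cochains with $\omega(\alpha|\beta)=\omega(\beta|\alpha)$.

A link without zero entries lies in one irreducible component of $\Phi$. In positive degrees each of these groups is therefore a direct sum over the components. From now on $\Phi$ is irreducible.

\subsection{The clique complex}

\begin{Definition}
A \emph{clique} is a nonempty set $\sigma\subset Q$ with $x-y\in\Phi_0$ for all $x,y\in\sigma$. The cliques are the simplices of a simplicial complex $X$. Put $\cB=X/Q$ and $\TT=V/Q$. Let $\pi:X\to V$ be the identity on vertices and affine on simplices. The induced map $\cB\to\TT$ is also called $\pi$.
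\end{Definition}

No nonzero translation preserves a clique, so $Q$ acts freely on $X$ and $\cB$ is a finite cell complex. The map $\pi$ commutes with $\Aut(\Phi)$. We shall often use the following standard fact without comment. A quasi-isomorphism between nonnegatively graded complexes of free $\Z Q$-modules is a homotopy equivalence over $\Z Q$, and so it remains a quasi-isomorphism after passing to $Q$-orbits.

\begin{Lemma}\label{lem:translation}
There is an $\Aut(\Phi)$-equivariant quasi-isomorphism from $C_\bullet(\Phi)$ to the cellular chain complex of $\cB$ which takes $\tau$ to the action of $-1\in\Aut(\Phi)$. The induced isomorphism $H^\bullet(\cB,M)\cong H^\bullet(\Phi,M)$ preserves cup products.
\end{Lemma}

\begin{proof}
Setting $r_i=x_i-x_{i-1}$ identifies the $n$-links with the $Q$-orbits of sequences $(x_0,\dots,x_n)$ whose entries form a clique. Under this identification $\partial$ is the alternating sum of the deletions of one entry. Hence $C_\bullet(\Phi)$ is the complex of $Q$-orbits of the normalised ordered chain complex of $X$. The map from ordered to oriented chains is an equivariant quasi-isomorphism \cite[\S13]{Mun} of complexes of free $\Z Q$-modules, and we pass to orbits.

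The reversed link corresponds to $(-x_n,\dots,-x_0)$, and reversing $n+1$ vertices has sign $(-1)^{n(n+1)/2}$. So $\tau$ corresponds to $-1$. Finally, choose a translation invariant total order on $Q$. Listing vertices in increasing order is a right inverse of our map, and on increasing sequences $\cup$ is the Alexander-Whitney product of $\cB$.
\end{proof}

\subsection{Simplifying a simplicial complex}

The first lemma is an elementary instance of discrete Morse theory \cite{For}, and the second is a form of the nerve theorem.

\begin{Lemma}\label{lem:cores}
Let $Y'\subset Y$ be finite dimensional simplicial complexes. Suppose that the simplices of $Y$ outside $Y'$ are partitioned into families $\{A\cup U\mid U\subset L_A\}$, where $L_A$ is a nonempty finite set disjoint from the \emph{core} $A$. Suppose also that a face obtained from $A\cup U$ by deleting a vertex of $A$ lies in $Y'$ or in a family with a smaller core. Then $H_\bullet(Y,Y')=0$.
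\end{Lemma}

\begin{proof}
Filter the relative chain complex by the size of the core. Each quotient is a direct sum of shifted augmented chain complexes of the simplices $L_A$, and these are acyclic.
\end{proof}

\begin{Lemma}\label{lem:nerve}
Let $K$ be a subcomplex of a tessellation of $V$ by convex polytopes. Let $\widehat K$ be the simplicial complex formed by the subsets of the vertex sets of cells of $K$. The piecewise affine map $\widehat K\to K$ is an isomorphism on homology.
\end{Lemma}

\begin{proof}
We use induction on $\dim K$. For a cell $P$, both $\widehat P$ and $P$ are contractible and the lemma holds for $\partial P$. So $(\widehat P,\widehat{\partial P})\to(P,\partial P)$ is an isomorphism on homology. The relative homology of two consecutive skeleta is the direct sum of these groups on either side, and the five lemma applies.
\end{proof}

\section{Homology of the clique complex}
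\label{sec:types}

Recall that $H_n(\TT)=\Lambda^nQ$, and let $\cS_n$ be the kernel of $\pi_*:H_n(\cB)\to\Lambda^nQ$. In this section we verify the following property for each irreducible root system.
\begin{itemize}
\item[(H)] \emph{The map $\pi_*$ is surjective for $n\le m$ and zero for $n>m$. The group $\cS_n$ is free of rank $s_n$, and $-1$ acts on it as $(-1)^{n+1}$.}
\end{itemize}
The sign always arises in the same way. The group $\cS_n$ is generated by $n$-spheres on which a map $x\mapsto 2c-x$, with $2c\in Q$, acts antipodally. This map agrees with $-1$ modulo $Q$ and has degree $(-1)^{n+1}$. We call such spheres \emph{antipodal}.

\subsection{Type $A$}

\begin{Lemma}
Property (H) holds for $A_\ell$.
\end{Lemma}

\begin{proof}
The roots are $e_i-e_j$ with $i\ne j$ in $\{0,\dots,\ell\}$. Two roots differ by a root exactly when they share their first index or share their second index. It follows that, up to translation, a clique is $U_I=\{e_i\mid i\in I\}$ or $L_I=\{-e_i\mid i\in I\}$ for a set of indices $I$. For $|I|\ge3$ these give distinct cells of $\cB$, while $L_{ij}=-U_{ij}$ as oriented edges.

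Let $\Delta$ be the simplex with vertices $0,\dots,\ell$. In degrees at least two, the chain complex of $\cB$ is the sum of two copies of that of $\Delta$. Hence $H_n(\cB)=0$ for $n\ge3$. In degree one there is a single copy, and so $H_1(\cB)=C_1(\Delta)/Z_1(\Delta)=Q$ and
\[
H_2(\cB)=\ker\big(Z_1(\Delta)\oplus Z_1(\Delta)\to C_1(\Delta),\ (z,z')\mapsto z-z'\big)\cong Z_1(\Delta).
\]
A basis of $H_2(\cB)$ is given by $U_{0jk}+L_{0jk}$ with $0<j<k$. These two triangles make up a parallelogram, so $\pi_*$ sends this basis to the basis $(e_j-e_0)\wedge(e_k-e_0)$ of $\Lambda^2Q$.
\end{proof}

\subsection{Types $B$, $C$ and $D$}

Let $K$ be the tessellation of $\mathbb{R}^\ell$ by unit cubes and $K^{(k)}$ its $k$-skeleton. A point of $\Z^\ell$ is even or odd according to the sum of its coordinates. Write $O(x)=\{x\pm e_i\mid1\le i\le\ell\}$, and call $x+e_i$ and $x-e_i$ opposite.

\begin{Lemma}\label{lem:cubes}
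Suppose that any two points of $\sigma\subset\Z^\ell$ differ by a vector $\pm e_i\pm e_j$ with $i\neq j$. Then $\sigma$ is a subset of some $O(x)$ without opposite points, or it consists of the four vertices of one parity of a $3$-cube.
\end{Lemma}

\begin{proof}
After a translation and sign changes, $0\in\sigma\subset\{0,1\}^\ell$. The other points have the form $e_i+e_j$, and their index pairs intersect pairwise. So either all pairs contain one index $i$, and $\sigma\subset O(e_i)$, or they are the three sides of a triangle.
\end{proof}

\begin{Lemma}
Property (H) holds for $B_\ell$.
\end{Lemma}

\begin{proof}
Here $Q=\Z^\ell$, and a clique is a set of vertices of a cube, any two of which differ in at most two coordinates. Let $X^{[k]}$ consist of the cliques contained in a cube of dimension at most $k$.

Consider a clique $\sigma$ outside $X^{[3]}$. Points of different parity in $\sigma$ are neighbours. If each parity occurred twice, $\sigma$ would be a square. If one parity occurs exactly once, at $x$, then $\sigma\subset\{x\}\cup O(x)$. If only one parity occurs, Lemma \ref{lem:cubes} applies. So $\sigma$ is $A$ or $A\cup\{x\}$, where $A\subset O(x)$ has at least four points, no two opposite. The set $A$ determines $x$. Lemma \ref{lem:cores} with $L_A=\{x\}$ allows us to replace $X$ by $X^{[3]}$.

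All vertices of a square form a clique, so $X^{[2]}=\widehat{K^{(2)}}$. By Lemma \ref{lem:nerve}, $\pi$ identifies the homology of $X^{[2]}/Q$ with that of $K^{(2)}/Q$. In a $3$-cube $\Sigma$ every vertex is joined to all others except the opposite one. The cliques in $\Sigma$ therefore form an antipodal $3$-sphere $X_\Sigma$, the boundary of a $4$-dimensional cross-polytope. By Lemma \ref{lem:nerve} and the sequence of the pair, the homology of $(X_\Sigma,\widehat{\partial\Sigma})$ is concentrated in degree three, and
\[
0\to H_3(X_\Sigma)\to H_3(X_\Sigma,\widehat{\partial\Sigma})\xrightarrow{\ \pi_*\ }H_3(\Sigma,\partial\Sigma)\to0
\]
is exact. The cellular differential of $K/Q=\TT$ is zero, so the connecting map of the pair $(X^{[3]}/Q,X^{[2]}/Q)$ is zero as well. Hence $H_n(\cB)=\Lambda^nQ$ for $n\le2$ and $H_n(\cB)=0$ for $n>3$. Moreover $H_3(\cB)$ maps onto $\Lambda^3Q$, and the kernel is freely generated by the spheres $X_\Sigma$, one for each of the $\binom{\ell}{3}$ orbits of $3$-cubes.
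\end{proof}

\begin{Lemma}\label{lem:CD}
Property (H) holds for $C_\ell$ and $D_\ell$. In type $D_\ell$ one can attach a single $\ell$-cell to $\cB$, along an antipodal sphere, so that the resulting space $\cB'$ has $H_n(\cB')=0$ for $n>3$ and free homology groups.
\end{Lemma}

\begin{proof}
Now $Q$ is the lattice of even points. Lemma \ref{lem:cubes} describes the cliques of $D_\ell$. The roots of $C_\ell$ are the integer vectors with $\sum|y_i|=2$, so a clique of $C_\ell$ containing both points $x\pm e_i$ lies in $O(x)$. Thus for odd $x$ the set $O(x)$ spans a simplex of $X$ in type $C$, and the boundary of a cross-polytope in type $D$. In both types the only cliques not contained in any $O(x)$ are the even tetrahedra of the $3$-cubes.

Form $Y$ by adding to $X$ each odd point $x$, together with the simplices $\{x\}\cup A$ for all cliques $A\subset O(x)$. Extend $\pi$ affinely to $Y$ and put $\cB'=Y/Q$. The simplices of $Y$ that lie in a $3$-cube triangulate $K^{(3)}$: each $3$-cube is cut into its even tetrahedron and four corners. The remaining simplices are $A$ and $A\cup\{x\}$, where the clique $A\subset O(x)$ contains two opposite points or has at least four points. Again $A$ determines $x$, and Lemma \ref{lem:cores} shows that $\cB'$ has the homology of $K^{(3)}/Q$.

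This is the $3$-skeleton of a cell structure on $\TT$ with $2\binom{\ell}{k}$ cells of dimension $k$. If $\beta_k$ is the rank of the group of $k$-boundaries, then $2\binom{\ell}{k}=\binom{\ell}{k}+\beta_k+\beta_{k-1}$, so $\beta_k=\binom{\ell-1}{k}$. Hence $H_n(\cB')=\Lambda^nQ$ for $n\le2$ and $H_n(\cB')=0$ for $n>3$. The group $H_3(\cB')$ maps onto $\Lambda^3Q$ with free kernel of rank $\binom{\ell-1}{3}$. The kernel is generated by the boundaries of the $4$-cubes. These are antipodal, because twice the centre of a $4$-cube has exactly four odd coordinates.

In type $C$, Lemma \ref{lem:cores} with cores $\{x\}$ and $L_{\{x\}}=O(x)$ gives $H_\bullet(Y,X)=0$, and we are done. In type $D$ the odd points form one $Q$-orbit. So $\cB'$ is $\cB$ with one $\ell$-cell attached along the antipodal sphere spanned by $O(x)$. Since $\ell\ge4$ we have $H_\ell(\cB')=0$. Therefore
\[
0\to\Z\to H_{\ell-1}(\cB)\to H_{\ell-1}(\cB')\to0
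\]
is exact, and $H_n(\cB)=H_n(\cB')$ for $n\ne\ell-1$. The new class bounds in $\cB'$, so it lies in $\cS_{\ell-1}$. For $\ell=4$ the involution $-1$ of the lattice $\cS_3$ has only the eigenvalue $1$, so it is the identity.
\end{proof}

\subsection{Type $E$}

A \emph{Delaunay cell} of $Q$ is the convex hull of the lattice points nearest to a point of $V$. These cells tessellate $V$ and are dual to the Voronoi cells. Let $\widetilde W=Q\rtimes W$. For a set $J$ of nodes of the extended Dynkin diagram, let $W_J\subset\widetilde W$ be the group generated by the corresponding reflections. Let $J^\perp$ be the set of nodes that are neither in $J$ nor adjacent to $J$.

\begin{Lemma}[\cite{CS,MP}]\label{lem:wythoff}
Let $\Phi$ be simply laced. The $\widetilde W$-orbits of Delaunay cells of positive dimension correspond to the proper connected sets of nodes $J$ containing the affine node. They are represented by $P_J=\conv(W_J\cdot0)$, which has dimension $|J|$ and stabiliser $W_{J\cup J^\perp}$. If $J\subset J'$, then $P_J$ is a face of $P_{J'}$.
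\end{Lemma}

In particular the Delaunay edges are translates of roots, and the orbit of $P_J$ splits into $|W|/|W_{J\cup J^\perp}|$ orbits of $Q$. The cell $P_J$ is a simplex if $J$ is a path ending in the affine node. It is a cross-polytope if $J$ has type $D$ and the affine node ends a longest arm.

\begin{Lemma}\label{lem:simplices}
If $\Phi$ is simply laced, the cliques are the vertex sets of the Delaunay cells that are simplices.
\end{Lemma}

\begin{proof}
Such a vertex set is a clique because Delaunay edges are roots. Conversely, normalise $|\alpha|^2=2$ for $\alpha\in\Phi$, and let $\sigma=\{x_0,\dots,x_k\}$ be a clique with barycentre $c$. It is a regular simplex with $|x_i-c|^2=k/(k+1)<1$. For $y\in Q\setminus\sigma$,
\[
|y-c|^2+\frac{k}{k+1}=\frac1{k+1}\sum_i|y-x_i|^2\ge2 .
\]
So $\sigma$ is the set of lattice points nearest to $c$.
\end{proof}

\begin{Lemma}
Property (H) holds for $E_6$, $E_7$ and $E_8$.
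\end{Lemma}

\begin{proof}
By Lemma \ref{lem:simplices}, $\cB$ is the subcomplex of $\TT$ formed by the Delaunay simplices. The missing cells come from the sets $J$ that contain the branch node and its three neighbours. Modulo $Q$ they are counted as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{cross-polytopes} & \text{other cells}\\\hline
E_6 & J=D_5:\ |W|/|W(D_5)|=27 & J=E_6\text{, two choices}:\ 1+1\\
E_7 & J=D_6:\ |W|/|W(D_6\times A_1)|=63 & J=E_7:\ 1\\
E_8 & J=D_8:\ |W|/|W(D_8)|=135 & \text{none}
\end{array}
\]
The cross-polytopes have dimension $m+1$ in each case. So $\pi_*$ is bijective for $n<m$ and surjective for $n=m$, and
\[
\cS_m=\coker\big(H_{m+1}(\TT)\to H_{m+1}(\TT,\cB)\big)
\]
is generated by the boundaries of the cross-polytopes. These are antipodal, since their vertices lie in $Q$.

For $E_8$ the fundamental class of $\TT$ maps to $(1,\dots,1)\in H_8(\TT,\cB)=\Z^{135}$. Hence $H_8(\cB)=0$ and $\cS_7\cong\Z^{134}$.

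For $E_6$ and $E_7$ we have $m=\ell-2$. The Voronoi cells dual to the missing cells form a graph $\widetilde\Gamma\subset V$. Its quotient $\Gamma\subset\TT$ has $2$ vertices and $27$ edges for $E_6$, and $1$ vertex and $63$ edges for $E_7$. By Lemma \ref{lem:wythoff}, the stabilisers of the cross-polytope $P_J$ and of the two $\ell$-cells containing it generate $\widetilde W$. So the component of $\widetilde\Gamma$ containing the dual edge is $\widetilde W$-stable. It meets every orbit of vertices, so $\widetilde\Gamma$ is connected. Therefore $\Gamma$ is connected and $H_1(\Gamma)\to H_1(\TT)=Q$ is surjective.

Poincar\'e duality identifies $H_{\ell-i}(\TT)\to H_{\ell-i}(\TT,\cB)$ with the restriction $H^i(\TT)\to H^i(\Gamma)$. This is bijective for $i=0$ and split injective for $i=1$. Thus $H_\ell(\cB)=H_{\ell-1}(\cB)=0$, and $\cS_m$ is free of rank $26-6=20$ for $E_6$ and $63-7=56$ for $E_7$.
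\end{proof}

\subsection{Types $F$ and $G$}

\begin{Lemma}
For $G_2$ and $F_4$ the map $\pi_*$ is bijective in all degrees. In particular property (H) holds.
\end{Lemma}

\begin{proof}
Give the short roots length $1$. They form a system of type $A_2$, respectively $D_4$, which generates $Q$. The long roots generate a sublattice containing no short root, and we call its cosets \emph{colours}. Two points of a clique differ by a long root if they have the same colour, and by a short root otherwise. For a clique $A$ of one colour, let $L_A$ be the set of lattice points at distance $1$ from every point of $A$.

For $G_2$, let $X'$ consist of the cliques with at most one point of each colour. This is the triangular tiling of $V$. A clique $A$ of one colour with $|A|\ge2$ is a long edge or a long triangle. In the first case $L_A$ consists of two points at distance $1$, and in the second it is the centre of the triangle. Lemma \ref{lem:cores} with these cores gives $H_\bullet(X,X')=0$.

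For $F_4$ we take $Q=\Z^4\cup(\frac12+\Z)^4$, with long roots $\pm e_i\pm e_j$. Let $X'$ consist of the cliques with at most two points of each colour. We claim that $X'=\widehat K$, where $K$ is the Delaunay tessellation of $Q$. By Lemma \ref{lem:wythoff} for $D_4$, the maximal cells of $K$ are cross-polytopes with edges of length $1$. Their vertex sets are cliques in which only opposite vertices have the same colour, so $\widehat K\subset X'$. Conversely, a clique without repeated colours lies in $\widehat K$ by Lemma \ref{lem:simplices}. Suppose that a clique of $X'$ contains two points $a,b$ of one colour, with midpoint $c$. For $y\in Q\setminus\{a,b\}$ we have
\[
2|y-c|^2+1=|y-a|^2+|y-b|^2\ge2,
\]
with equality for the points of the clique. So all points of the clique are nearest to $c$, which proves the claim.

Now let $A$ be a clique of one colour with $|A|\ge3$. By Lemma \ref{lem:cubes} we may assume that $A$ is $\{e_1,e_2,e_3\}$, or this set together with one of $e_4$, $-e_4$, $e_1+e_2+e_3$. A point at distance $1$ from $e_1,e_2,e_3$ has the form $(t,t,t,u)$ with $3t^2-2t+u^2=0$. The solutions in $Q$ are $0$ and $c_\pm=(\frac12,\frac12,\frac12,\pm\frac12)$, and they have mutual distance $1$. In the four cases $L_A$ is
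\[
\{0,c_+,c_-\},\qquad\{0,c_+\},\qquad\{0,c_-\},\qquad\{c_+,c_-\}.
\]
So $L_A$ is a nonempty clique without repeated colours, and Lemma \ref{lem:cores} gives $H_\bullet(X,X')=0$.

In both types $\pi:X\to V$ is now an isomorphism on homology, by Lemma \ref{lem:nerve}. Hence so is $\pi:\cB\to\TT$. Since $m>\ell$, this is property (H).
\end{proof}

\section{The cohomology ring $H^\bullet(\Phi,M)$}
\label{sec:ring}

Each $\xi\in Q^*$ restricts to a $1$-cocycle on $\Phi$. We write $\Lambda_m^\bullet$ for the quotient of the exterior algebra $\Lambda^\bullet Q^*$ by the elements of degree greater than $m$.

\begin{Theorem}\label{thm:main}
Let $\Phi$ be an irreducible reduced root system and $M$ an abelian group.
\begin{enumerate}
\item For every $n$ there is an exact sequence of $\Aut(\Phi)$-modules
\[
0\to\Lambda^n_m\otimes M\to H^n(\Phi,M)\to\Hom(\cS_n,M)\to0,
\]
whose first map is given by $\xi_1\wedge\dots\wedge\xi_n\mapsto\xi_1\cup\dots\cup\xi_n$. It splits as a sequence of groups, so that $H^n(\Phi,M)\cong M^{a_n+s_n}$.
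\item The involution $\hat\rho$ acts as $(-1)^{n+1}$ on the first term and as $(-1)^n$ on the last.
\item If $M$ is a commutative ring, then $H^\bullet(\Phi,M)$ is the direct sum of the subring $\Lambda^\bullet_m\otimes M$ and a graded ideal $\bigoplus_nM^{s_n}$ that is annihilated by all classes of positive degree.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (H) the homology of $\cB$ is free, so Lemma \ref{lem:translation} gives $H^n(\Phi,M)=\Hom(H_n(\cB),M)$. Apply $\Hom(-,M)$ to the split sequence
\[
0\to\cS_n\to H_n(\cB)\to\pi_*H_n(\cB)\to0.
\]
The first map so obtained is induced by $\pi^*$, which is multiplicative and is restriction to $\Phi$ in degree one. This proves the first statement. The second follows from (H), because $\hat\rho$ is minus the action of $-1$.

For the third, choose any complement of $\Lambda^\bullet_m\otimes M$. It lies in degrees at least $m$. So it suffices to show that a product of two classes of positive degree is zero if its degree exceeds $m$. The cohomology vanishes above degree $m$, except in degree $\ell-1$ for $D_\ell$ with $\ell\ge5$. In that case both factors have degree at most $\ell-2$, so they extend to the space $\cB'$ of Lemma \ref{lem:CD}. There the product is zero.
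\end{proof}

In particular $H^\bullet(\Phi,\Z)$ is generated in degree one exactly for $A_\ell$, $B_2$, $C_3$, $F_4$ and $G_2$. The first assertion of the next corollary is the theorem \eqref{eq:KLS} of \cite{KLS}.

\begin{Corollary}\label{cor:two}
We have $H^2_+(\Phi,M)=0$ for every $M$. If $M$ has no elements of order two, then $H^2_-(\Phi,M)=Z^2_-(\Phi,M)$ consists of the restrictions of the alternating bilinear maps $Q\times Q\to M$, and it is isomorphic to $M^{\binom{\ell}{2}}$.
\end{Corollary}

\begin{proof}
The elements $\alpha\wedge\beta$, with $[\alpha|\beta]$ a link, generate $\Lambda^2Q$. Indeed, for a path $\alpha_{i_0},\dots,\alpha_{i_k}$ in the Dynkin diagram, $[\alpha_{i_0}+\dots+\alpha_{i_{k-1}}|\alpha_{i_k}]$ is a link. Induction on $k$ then produces $\alpha_{i_0}\wedge\alpha_{i_k}$.

Since $m\ge2$ and $s_2=0$, every $2$-cocycle has the form $\omega=b+\dd\omega^1$ with $b$ bilinear on $Q$. Its class is given by the alternating form $b'(x,y)=b(x,y)-b(y,x)$. On links we have $b'(\alpha,\beta)=\omega(\alpha|\beta)-\omega(\beta|\alpha)$. If $\omega$ is symmetric, then $b'=0$ and $\omega$ is the coboundary of an element of $C^1=C^1_+$. If $\omega$ is antisymmetric, then $b'=2\omega$ on links. So $b'$ has values in $2M$, and $\omega=b'/2$ when $M$ has no elements of order two. In that case $C^1_-=0$. Conversely, every alternating form restricts to an antisymmetric cocycle, and this restriction determines it.
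\end{proof}

\section{Reversal symmetry over the integers}
\label{sec:reversal}

When $2$ is invertible on $M$, the groups $H^n_\pm$ are the eigenspaces described in Theorem \ref{thm:main}. Over $\Z$ there is torsion from two sources: the links that are their own reverse, and the fixed points of $-1$ on $\cB$. We separate the two by means of equivariant cohomology, for which we refer to \cite[Ch.~VII]{Bro}.

Let $G=\{1,\tau\}$, acting on $\cB$ and $\TT$ through $-1$. Fix a sign $\epsilon$, and let $\Z_\epsilon$ be $\Z$ with $\tau$ acting as $\epsilon$. We abbreviate $\Ext^q_{\Z G}(N,\Z_\epsilon)$ to $\Ext^q(N)$. For $q\ge1$,
\begin{equation}\label{eq:ext}
\Ext^q(\Z G)=0,\qquad
\Ext^q(\Z_\eta)=\begin{cases}\Z/2&\text{if }\eta\epsilon=(-1)^q,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $K$ be a nonnegatively graded chain complex of $G$-modules, each free of finite rank over $\Z$. Write $h^n(K)$ for the cohomology of $\Hom_G(K,\Z_\epsilon)$. Thus
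\[
H^n_\pm(\Phi,\Z)=h^n(C_\bullet(\Phi))\qquad\text{with }\epsilon=\mp .
\]
Consider the double complex whose rows $q=0,1,2,\dots$ are copies of $\Hom(K,\Z_\epsilon)$, joined alternately by $1-\tau$ and $1+\tau$. Its total cohomology $\HH^n(K)$ is invariant under equivariant quasi-isomorphisms. For the chains of a $G$-space it is Borel cohomology with coefficients $\Z_\epsilon$, and we use the same symbol for spaces and pairs. By Lemma \ref{lem:translation}, $\HH^n(C_\bullet(\Phi))=\HH^n(\cB)$.

The complex $\Hom_G(K,\Z_\epsilon)$ is a subcomplex of the bottom row. If $\cT^n(K)$ denotes the cohomology of the quotient, we have a natural exact sequence
\begin{equation}\label{eq:les}
\cdots\to h^n(K)\to\HH^n(K)\xrightarrow{\ \gamma^n\ }\cT^n(K)\to h^{n+1}(K)\to\cdots .
\end{equation}
The columns of the quotient have cohomology $\Ext^q(K_p)$ in the rows $q\ge1$, and zero in the row $q=0$. So $\cT^n(K)$ is finite, and a chain map inducing isomorphisms on all these $\Ext$ groups induces isomorphisms on $\cT^n$.

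\subsection{Palindromes}

\begin{Definition}
Let $F$ be the image of $\Phi_0$ in $\bar Q=Q/2Q$. We represent each element of $F$ by a fixed $\lambda\in\Phi_0$. Let $N_\lambda$ be the number of elements of $\Phi_0$ congruent to $\lambda$, and put
\[
S_\lambda=\{x\in Q\mid 2x-\lambda\in\Phi_0\},\qquad \nu_j=\sum_{\lambda\in F\setminus\{0\}}(N_\lambda-1)^j .
\]
\end{Definition}

Every root belongs to a basis of $Q$, so $S_0=\{0\}$. For $\lambda\neq0$ the set $S_\lambda$ has $N_\lambda$ elements, and $x\mapsto\bar x=\lambda-x$ is an involution of it without fixed points.

\begin{Lemma}\label{lem:fixed}
Each $S_\lambda$ is a clique. The fixed set $\cB^G$ has one component for each $\lambda\in F$. This component is a copy of the fixed set of $x\mapsto\lambda-x$ on the simplex $S_\lambda$, so it is contractible, and $\pi$ maps it to $\lambda/2$.
\end{Lemma}

\begin{proof}
The difference of two points of $S_\lambda$ is half the difference of two elements of $\Phi_0$. So it lies in $Q\cap\conv\Phi$. This set equals $\Phi_0$, because the weights of the adjoint representation form a saturated set.

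A fixed point of $\cB$ lifts to a point of $X$ fixed by $x\mapsto\lambda-x$ for some $\lambda\in Q$. The smallest simplex containing the lift is stable under this map, so its vertices satisfy $2x-\lambda\in\Phi_0$. Translating the lift by $\mu$ changes $\lambda$ by $2\mu$. Hence there is exactly one lift for which $\lambda$ is one of our representatives.
\end{proof}

If $\alpha\equiv\beta$ modulo $2Q$ and $\beta\ne\pm\alpha$, then $\frac12(\alpha\pm\beta)$ are roots by the lemma. Comparing lengths shows that this does not happen in the simply laced types. In the other types the classes are read off from the standard coordinates. We obtain the following values.
\begin{equation}\label{eq:nu}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & A,\ D,\ E & B_\ell & C_\ell & F_4 & G_2\\\hline
|F| & 1+\frac12|\Phi| & 1+\binom{\ell+1}{2} & 2+\ell(\ell-1) & 16 & 4\\
\nu_j & \frac12|\Phi| & \ell+\binom{\ell}{2}3^j & \ell(\ell-1)+(2\ell-1)^j & 12+3\cdot7^j & 3^{j+1}
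\end{array}
\end{equation}

Let $\cP^\lambda$ be the normalised ordered chain complex of the simplex $S_\lambda$, with
\[
\tau(x_0,\dots,x_n)=(-1)^{n(n+1)/2}(\bar x_n,\dots,\bar x_0),
\]
and let $\cP=\bigoplus_{\lambda\in F}\cP^\lambda$.

\begin{Lemma}\label{lem:palindromes}
Let $n\ge2$. If $n=2j+1$ and $\epsilon=(-1)^{j+1}$, then $h^n(\cP)\cong(\Z/2)^{\nu_j}$. Otherwise $h^n(\cP)=0$.
\end{Lemma}

\begin{proof}
The complex $\cP^0=\Z$ contributes nothing, so fix $\lambda\ne0$ and put $N=N_\lambda$. Let $A$ be the free associative ring on $S_\lambda$ modulo the squares of the generators, graded by word length. Then $\cP^\lambda_n=A_{n+1}$, and $\partial$ is the graded derivation with $\partial x=1$ for $x\in S_\lambda$. On $A_k$ we have $\tau=(-1)^{k(k-1)/2}\theta$, where $\theta$ is the anti-automorphism with $\theta x=\bar x$. Let $Z_k$ be the kernel of $\partial$ in $A_k$.

Choose $o\in S_\lambda$. The group $Z_1$ has the basis $t_x=x-o$, $x\ne o$. Since $o^2=0$ and $t_xo=-ot_x-t_x^2$, induction on $k$ gives $A_k=Z_1^k+oZ_1^{k-1}$. The rank of $A_k$ is
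\[
N(N-1)^{k-1}=(N-1)^k+(N-1)^{k-1}.
\]
So the sum is direct and $Z_1^k\cong Z_1^{\otimes k}$. As $\partial(z+oz')=z'$ for $z\in Z_1^k$ and $z'\in Z_1^{k-1}$, we get $Z_k=Z_1^k$ and exact sequences of $G$-modules
\begin{equation}\label{eq:cycles}
0\to Z_k\to A_k\to Z_{k-1}\to0 .
\end{equation}

We now describe these modules. For odd $k$ no word is fixed by $\theta$, so $A_k$ is free over $\Z G$. Counting fixed words shows that $A_{2j}$ is the sum of a free module and $N(N-1)^{j-1}$ copies of $\Z_{(-1)^j}$. If $(u_a)$ is a basis of $Z_j$, the products $u_a\,\theta(u_b)$ form a basis of $Z_{2j}$, and $\theta$ interchanges $a$ and $b$. So $Z_{2j}$ is the sum of a free module and $(N-1)^j$ copies of $\Z_{(-1)^j}$.

The $n$-cocycles of $\Hom_G(\cP^\lambda,\Z_\epsilon)$ are the elements of $\Hom_G(Z_n,\Z_\epsilon)$, and the coboundaries are those that extend to $A_n$. By \eqref{eq:cycles},
\[
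h^n(\cP^\lambda)=\ker\big(\Ext^1(Z_{n-1})\to\Ext^1(A_n)\big).
\]
For $n=2j+1$ this is all of $\Ext^1(Z_{2j})$, which by \eqref{eq:ext} has the stated value.

For $n=2j$, the freeness of $A_{2j-1}$ gives $\Ext^1(Z_{2j-1})\cong\Ext^2(Z_{2j-2})$. This is zero unless $\epsilon=(-1)^{j-1}$. In that case the terms of the exact sequence
\[
\Ext^1(Z_{2j-1})\to\Ext^1(A_{2j})\to\Ext^1(Z_{2j})
\]
have dimensions $(N-1)^{j-1}$, $N(N-1)^{j-1}$ and $(N-1)^j$ over $\Ft$. The middle dimension is the sum of the other two, so the first map is injective.
\end{proof}

\begin{Lemma}\label{lem:product}
For $n\ge3$,
\[
|\Tors h^n(C_\bullet(\Phi))|=|h^n(\cP)|\cdot|\Tors\HH^n(\cB,\cB^G)| .
\]
\end{Lemma}

\begin{proof}
Taking consecutive differences defines an equivariant chain map $\phi:\cP\to C_\bullet(\Phi)$. On both sides $\tau$ permutes the basis up to sign. A link is its own reverse exactly when $x_i+x_{n-i}$ is independent of $i$. As in the proof of Lemma \ref{lem:fixed}, there is a unique translate of $(x_0,\dots,x_n)$ for which this constant is one of our representatives $\lambda$, and then all $x_i$ lie in $S_\lambda$. So $\phi$ is a bijection between the basis elements that are fixed up to sign. The other basis elements span free modules. By \eqref{eq:ext}, $\phi$ therefore induces isomorphisms $\cT^k(C_\bullet(\Phi))\cong\cT^k(\cP)$.

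Each simplex $S_\lambda$ retracts equivariantly onto its fixed set. By Lemma \ref{lem:fixed}, the map induced by $\phi$ on $\HH^k$ is thus the restriction
\[
\res^k:\HH^k(\cB)\to\HH^k(\cB^G)=\HH^k(\cP).
\]
The map $\gamma^k$ of \eqref{eq:les} for $C_\bullet(\Phi)$ is then $\gamma^k_\cP\circ\res^k$.

For $k\ge2$ the map $h^k(\cP)\to\HH^k(\cP)$ is zero. Indeed, for $\lambda\neq0$ the elements $(x)$, $(\bar x)$ and $(x,\bar x)$ span a $G$-stable subcomplex of $\cP^\lambda$. It has the same $\HH^k$ as $\cP^\lambda$, and its $h^k$ is zero. Consequently $\gamma^k_\cP$ is injective with cokernel $h^{k+1}(\cP)$. For $n\ge3$ we obtain
\[
\ker\gamma^n=\ker\res^n,\qquad|\coker\gamma^{n-1}|=|h^n(\cP)|\cdot|\coker\res^{n-1}|.
\]
By \eqref{eq:les}, $h^n(C_\bullet(\Phi))$ is an extension of $\ker\gamma^n$ by the finite group $\coker\gamma^{n-1}$. Likewise $\HH^n(\cB,\cB^G)$ is an extension of $\ker\res^n$ by the finite group $\coker\res^{n-1}$. Comparing the orders of the torsion subgroups gives the result.
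\end{proof}

\subsection{Polynomial functions modulo two}

Let $\Pol_j$ be the space of functions $\bar Q\to\Ft$ given by polynomials of degree at most $j$. Its dimension is $p_j=\sum_{i\le j}\binom{\ell}{i}$. Let $f_j$ be the dimension of the space of their restrictions to $F$.

\begin{Definition}\label{def:u}
Let $n\ge3$ and $\delta=(-1)^{n+1}$. For $n\le m$ put
\[
u^n_\delta=p_{n-1}-f_{n-1},\qquad u^n_{-\delta}=|F|-f_{n-1}.
\]
For $n>m$ put $u^n_\pm=0$, except that $u^n_\delta=1$ in type $D_\ell$ when $4\le n\le\ell-1$.
\end{Definition}

The first step of the next proof is akin to Spanier's computation of the homology of $\TT/G$ \cite{Spa}. The second is the usual argument of Smith theory.

\begin{Lemma}\label{lem:borel}
For $n\ge3$ the torsion subgroup of $\HH^n(\cB,\cB^G)$ has order $2^u$, where $u=u^n_{-\epsilon}$.
\end{Lemma}

\begin{proof}
\emph{The case $n\le m$.} Take both signs $\epsilon$ together. The equivariant cohomology ring of a point is $\Z[w]/(2w)$, with $w\in H^1(G,\Z_-)$. The circle $\mathbb{R}/\Z$ is the one-point compactification of the sign representation. Its Thom class has degree one and coefficients $\Z_-$, and restricts to $0$ and $w$ at the two fixed points $0$ and $\frac12$. A basis of $Q$ therefore gives classes $y_1,\dots,y_\ell$ on $\TT$. By the Leray-Hirsch theorem their products $y_I$, $I\subset\{1,\dots,\ell\}$, form a basis over $\Z[w]/(2w)$.

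Hence, for $k\ge1$, the group $\HH^k(\TT)$ is zero if $\epsilon\ne(-1)^k$, and so is $\HH^k$ of a point. If $\epsilon=(-1)^k$, it is the direct sum of the cyclic groups generated by $w^{k-|I|}y_I$. These have order two for $|I|<k$ and are infinite for $|I|=k$. On $\TT^G=\frac12Q/Q\cong\bar Q$ such a generator restricts to $w^k$ times the monomial indexed by $I$. So restriction maps $\HH^k(\TT)$ onto $\Pol_k$, and maps its torsion subgroup isomorphically onto $\Pol_{k-1}$.

Replace $\pi$ by the inclusion into its mapping cylinder. By (H), $H_k(\TT,\cB)=0$ for $k\le m$. So $\HH^k(\TT,\cB)=0$ for $k\le m$, and $\HH^{m+1}(\TT,\cB)$ embeds in the torsion-free group $H^{m+1}(\TT,\cB;\Z)$. Thus $\HH^k(\TT)\to\HH^k(\cB)$ is bijective for $k<m$, and it is bijective on torsion subgroups for $k=m$.

Recall that $\HH^n(\cB,\cB^G)$ is an extension of $\ker\res^n$ by $\coker\res^{n-1}$. If $\epsilon=(-1)^n$, the cokernel is zero. The torsion of the kernel consists of the elements of $\Pol_{n-1}$ that vanish on $F$, and has dimension $p_{n-1}-f_{n-1}$. If $\epsilon=(-1)^{n-1}$, the kernel is torsion-free and the cokernel has dimension $|F|-f_{n-1}$.

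\emph{The case $n>m$.} Let $Y$ be a finite $G$-complex with $H^k(Y,Y^G;\Z)=0$ for $k>m$. The sequence $0\to\Z_{-\epsilon}\to\Z G\to\Z_\epsilon\to0$ shows that, for $k>m$, the group $\HH^k(Y,Y^G)$ for one sign embeds in $\HH^{k+1}(Y,Y^G)$ for the other. These groups vanish for $k>\dim Y$, since $G$ acts freely outside $Y^G$. So they vanish for all $k>m$. Outside type $D$ this applies to $Y=\cB$, by (H) and Lemma \ref{lem:fixed}.

In type $D_\ell$ it applies to the space $\cB'$ of Lemma \ref{lem:CD}. The fixed set of $\cB'$ is $\cB^G$ together with the centre $c$ of the attached cell. For $n>3$, the sequence of the triple $(\cB',\,\cB\cup\{c\},\,\cB^G\cup\{c\})$ and excision give
\[
\HH^n(\cB,\cB^G)\cong\HH^{n+1}(\cB',\cB\cup\{c\})\cong H^n(\mathbb{RP}^{\ell-1},\Z_\epsilon).
\]
The last group is $\Z/2$ if $\epsilon=(-1)^n$ and $n\le\ell-1$. Otherwise it is torsion-free.
\end{proof}

It remains to evaluate $f_j$ for $2\le j<m$.

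\begin{Lemma}\label{lem:hilbert}
In all types $f_2=p_2$. For $F_4$ and $G_2$ we have $f_j=p_j$ for all $j$. Furthermore,
\[
E_6:\ f_3=36;\qquad E_7:\ (f_3,f_4)=(57,64);\qquad E_8:\ (f_3,f_4,f_5,f_6)=(85,112,120,121).
\]
\end{Lemma}

\begin{proof}
Use the coordinates given by the simple roots. A function in $\Pol_2$ that vanishes at $0$ and at the simple roots has no constant or linear terms. Suppose it also vanishes at the sums of the simple roots along all paths in the Dynkin diagram. Then its quadratic coefficients vanish too, by induction on the length of the path. So $f_2=p_2$. For $F_4$ and $G_2$ we have $F=\bar Q$ by \eqref{eq:nu}.

In type $E$ normalise $|\alpha|^2=2$, and let $q(x)=\frac12|x|^2$ modulo $2$. The following facts are classical \cite[Ch.~VI, \S4, Exercises]{Bou}. For $E_6$ and $E_8$ the form $q$ is nondegenerate, and $F=\{q=1\}\cup\{0\}$. For $E_7$ the associated bilinear form has a radical of dimension one, on which $q\neq0$, and $F$ consists of $0$ and all but one of the $64$ points with $q=1$. So in suitable coordinates $q$ is $\sum_{i\le k}x_iy_i$ plus a linear form, where $k=3,3,4$ for $E_6,E_7,E_8$. For $E_7$ the linear form involves the seventh coordinate $z$.

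Let $q'\in\{q,q+1\}$, and let $j\le2$ for $E_6$ and $j\le3$ for $E_7$ and $E_8$. We claim:
\begin{itemize}
\item[($*$)] if $\varphi\in\Pol_j$ vanishes at all zeros of $q'$ with at most one exception, then $\varphi\in q'\Pol_{j-2}$.
\end{itemize}
The function $(q'+1)\varphi$ has degree less than $\ell$, so it is nonzero at an even number of points. Hence it is zero.

Leading terms of functions of the $x_i,y_i$ multiply as in the algebra $\Ft[x_i,y_i]/(x_i^2,y_i^2)$. On this algebra, multiplication by $\varpi=\sum x_iy_i$ is a differential. The resulting complex is the $k$th tensor power of the complex for $k=1$, whose cohomology lies in degree one. So it is exact in degrees below $k$. For $E_6$ and $E_8$ it follows that the leading term of $\varphi$ is a multiple of $\varpi$. We subtract the corresponding multiple of $q'$ and use induction on the degree.

For $E_7$ write $q'=z+q_0$ and $\varphi=\varphi_0+z\varphi_1$, with $q_0,\varphi_0,\varphi_1$ independent of $z$. The hypothesis gives $\varphi_0=q_0\varphi_1$, that is, $\varphi=q'\varphi_1$. As $\deg\varphi_0\le j$, the part of $\varphi_1$ of degree $j-1$ is annihilated by $\varpi$. So it is zero if $j\le2$, and $\varphi_1\in\Ft\,q_0+\Pol_1$ if $j=3$. Since $q'q_0=q'(1+z)$, this proves ($*$). Note also that multiplication by $q'$ is injective on $\Pol_1$, as one sees from leading terms.

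Write $I_j(S)$ for the space of functions in $\Pol_j$ vanishing on $S$. For $E_7$ and $E_8$, ($*$) shows that $I_3(F)$ is $q+1$ times the space of linear forms. So $f_3=p_3-\ell$, which is $57$ and $85$ respectively.

For the other values we use the duality of Reed-Muller codes \cite[Ch.~13]{MS}: the orthogonal complement of $\Pol_j$ among all functions is $\Pol_{\ell-1-j}$. It gives
\[
|F|-f_j=\dim I_{\ell-1-j}(\bar Q\setminus F).
\]
For $E_6$ and $E_8$ we have $I_i(\bar Q\setminus F)=q\Pol_{i-2}$ in the range of ($*$). This yields $f_3=37-1$ for $E_6$, and $f_4=121-9$, $f_5=121-1$, $f_6=121$ for $E_8$. For $E_7$ the set $\bar Q\setminus F$ also contains a point with $q=1$. So $I_2(\bar Q\setminus F)=0$ and $f_4=64$.
\end{proof}

Combining this with \eqref{eq:nu} and Definition \ref{def:u}, we find that all $u^n_\pm$ vanish in types $A$, $B$ and $G$. In the other types they vanish except as follows.
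\begin{equation}\label{eq:u}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
C_\ell & u^3_-=\binom{\ell-1}{2}\\
D_\ell & u^3_-=\binom{\ell-1}{2}-1,\quad u^n_{(-1)^{n+1}}=1\ \ (4\le n\le\ell-1)\\
F_4 & u^3_-=5,\ u^4_+=1\\
E_6 & u^3_-=15,\ u^4_+=1,\ u^4_-=6\\
E_7 & u^3_-=35,\ u^4_+=7,\ u^4_-=7,\ u^5_+=35\\
E_8 & u^3_-=84,\ u^4_+=36,\ u^4_-=8,\ u^5_+=51,\ u^5_-=9,\ u^6_+=1,\ u^6_-=99,\ u^7_+=126
\end{array}
\end{equation}

\section{The cohomology groups $H^n_\pm(\Phi,M)$}
\label{sec:pm}

\subsection{The symmetric and the antisymmetric part}

\begin{Theorem}\label{thm:pm}
Let $\Phi$ be an irreducible reduced root system, and let $M$ be an abelian group without elements of order two. For all $n\ge0$,
\[
H^n_\pm(\Phi,M)\cong M^{b^n_\pm}\oplus(M/2M)^{t^n_\pm},
\]
where the exponents are as follows.
\begin{enumerate}
\item For odd $n$ we have $(b^n_+,b^n_-)=(a_n,s_n)$, and for even $n$ we have $(b^n_+,b^n_-)=(s_n,a_n)$. The numbers $a_n$ and $s_n$ are those of Definition \ref{def:numbers}.
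\item For $n\le2$ we have $t^n_\pm=0$. For $n\ge3$,
\[
t^n_\pm=\begin{cases}u^n_\pm+\nu_j&\text{if }n=2j+1\text{ and }\pm=(-1)^j,\\ u^n_\pm&\text{otherwise,}\end{cases}
\]
with $\nu_j$ and $u^n_\pm$ as listed in \eqref{eq:nu} and \eqref{eq:u}.
\end{enumerate}
\end{Theorem}

\begin{proof}
First let $M=\Z$. The groups are finitely generated. Their ranks are the dimensions of the eigenspaces of $\hat\rho$ on $H^n(\Phi,\mathbb{Q})$, which Theorem \ref{thm:main} provides.

Suppose that $\omega\in Z^n_\pm(\Phi,\Z)$ represents a torsion class. Since $H^n(\Phi,\Z)$ is torsion-free, $\omega=\dd\eta$ for some cochain $\eta$. Then $2\omega=\dd(\eta\pm\hat\rho\eta)$, with $\eta\pm\hat\rho\eta\in C^{n-1}_\pm(\Phi,\Z)$. So the torsion is annihilated by $2$, and it is enough to know its order. There is none for $n\le1$, since there are no nonzero coboundaries in these degrees. There is none for $n=2$ by Corollary \ref{cor:two}. For $n\ge3$ the order is given by Lemmas \ref{lem:product}, \ref{lem:palindromes} and \ref{lem:borel}, with $\epsilon=\mp$.

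Now let $M$ have no elements of order two. The involution $\hat\rho$ permutes a basis of $C^n(\Phi,\Z)$ up to sign, so $C^\bullet_\pm(\Phi,M)=C^\bullet_\pm(\Phi,\Z)\otimes M$. The result follows from the universal coefficient theorem, in which the Tor term vanishes.
\end{proof}

We can now say exactly how far the vanishing theorem \eqref{eq:KLS} extends.

\begin{Corollary}
The group $H^{2k}_+(\Phi,\Z)$ is zero for every $k$ and every irreducible $\Phi$, with exactly the following exceptions:
\begin{gather*}
H^{2k}_+(D_{2k+1},\Z)\cong\Z\quad(k\ge2),\qquad H^4_+(F_4,\Z)\cong\Z/2,\qquad H^4_+(E_6,\Z)\cong\Z^{20}\oplus\Z/2,\\
H^4_+(E_7,\Z)\cong(\Z/2)^7,\qquad H^4_+(E_8,\Z)\cong(\Z/2)^{36},\qquad H^6_+(E_8,\Z)\cong\Z/2 .
\end{gather*}
The group $H^3_+(\Phi,\Z)$ is zero in type $A$, and free of rank $\binom{\ell}{3}$ in all other types.
\end{Corollary}

\subsection{Examples}

\begin{Example}[$H^5_+(A_1,\Z)\neq0$]
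For $n\ge1$ the system $A_1$ has two links without zero entries, $\mathsf{a}_n=[\alpha|{-\alpha}|\alpha|\cdots]$ and $\mathsf{b}_n=[{-\alpha}|\alpha|{-\alpha}|\cdots]$. For $n\ge2$ one has $\partial\mathsf{a}_n=\mathsf{b}_{n-1}+(-1)^n\mathsf{a}_{n-1}$, and similarly with the letters interchanged. Every $5$-cochain $\omega$ is symmetric, and it is closed when $\omega(\mathsf{b}_5)=-\omega(\mathsf{a}_5)$. A symmetric $4$-cochain $\eta$ satisfies $\eta(\mathsf{b}_4)=-\eta(\mathsf{a}_4)$, so $\dd\eta(\mathsf{a}_5)=-2\eta(\mathsf{a}_4)$. Hence $H^5_+(A_1,\Z)\cong\Z/2$, in agreement with $\nu_2=1$, although $H^5(A_1,\Z)=0$.
\end{Example}

\begin{Example}[The root system $E_8$]
In the following table $(b,t)$ stands for $\Z^b\oplus(\Z/2)^t$.
\[
\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\\hline
H^n&\Z&\Z^8&\Z^{28}&\Z^{56}&\Z^{70}&\Z^{56}&\Z^{28}&\Z^{142}\\
H^n_+&0&(8,0)&0&(56,0)&(0,36)&(56,171)&(0,1)&(8,126)\\
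H^n_-&(1,0)&0&(28,0)&(0,204)&(70,8)&(0,9)&(28,99)&(134,120)
\end{array}
\]
For $n\ge8$ the only nonzero groups are $H^{4k+1}_+\cong H^{4k+3}_-\cong(\Z/2)^{120}$.
\end{Example}

\begin{Example}[A check by counting fixed points]
By (H), the Lefschetz number of $-1$ on $\cB$ is $p_m-\sum_ns_n$. By Lemma \ref{lem:fixed} it also equals $|F|$. So
\[
\sum_ns_n=p_m-|F| ,
\]
which gives an independent check of Section \ref{sec:types}. For $E_6$, $E_7$ and $E_8$ the right hand side is $57-37=20$, $120-64=56$ and $255-121=134$.
\end{Example}

\section{Conclusions}

Root cohomology is the cohomology of a finite cell complex that approximates the torus $V/Q$. From this point of view, Automorphic Lie Algebras have models in the sense of \cite{KLS} because the approximation is exact in degree two, where the torus carries only alternating classes. The same description gives the whole cohomology ring, and together with the fixed points of $-1$ it gives the symmetric and antisymmetric groups over $\Z$.

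Some questions remain. The degree $m$ has a uniform description in terms of the highest root, but our proof of property (H) goes through the classification. A uniform proof would be desirable. For coefficient groups with elements of order two, we have computed $H^n(\Phi,M)$ and $H^2_+(\Phi,M)$, but not the other groups $H^n_\pm(\Phi,M)$. We have also not addressed the problem, raised in \cite{KLS}, of integrating cocycles with nonnegative values, where the coefficients do not form a group.

Finally, the translation of Section \ref{sec:cliques} makes sense for any finite symmetric subset of a lattice that contains zero. It therefore applies to the weights of a self-dual representation with a zero weight, a case of the weight cohomology proposed in \cite{KLS}. It would be interesting to know in which degree that cohomology first differs from the cohomology of the torus.

\end{document}
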